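\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The degree of symmetric products and powers\\ of linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the symmetric product of two linear differential operators of orders $r_1,r_2$,
with polynomial coefficients of degrees $d_1,d_2$, has degree at most
$(r_1r_2-r_1-r_2+2)(d_1r_2+d_2r_1)$, as conjectured by Bostan. Equality holds for generic
operators, and both statements are true for recurrence operators too. More generally, we find the
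best possible bound, linear in the degrees, for the equation satisfied by any monomial in
solutions of given equations. For powers, the differential and recurrence answers differ.
\end{abstract}

\section{Introduction}
\label{sec:intro}

If $f''=\varphi f$ and $g''=\psi g$ with $\varphi\neq\psi$, then $y=fg$ satisfies the classical
equation \cite[\S5.4]{watson}
\begin{equation} \label{eq:classical}
\left(\frac{y'''-2(\varphi+\psi)\,y'-(\varphi+\psi)'\,y}{\varphi-\psi}\right)'+(\varphi-\psi)\,y=0.
\end{equation}
This is an instance of the {\em symmetric product} $L_1\otimes L_2$, the operator of least order
that annihilates all products of solutions of two given operators $L_1,L_2$.
Already here the product acquires new singular points, at the zeros of $\varphi-\psi$.

The {\em degree} of an operator with polynomial coefficients is the largest degree of a
coefficient. Let $L_i$ have order $r_i$ and degree at most $d_i$. The order of $L_1\otimes L_2$
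is at most $r_1r_2$; see \cite{stanley}. For the degree, Bostan \cite[Chap.~10]{bostan} was led by
experiments to the conjecture
\begin{equation} \label{eq:bostan}
\deg (L_1\otimes L_2)\le (r_1r_2-r_1-r_2+2)\,(d_1r_2+d_2r_1);
\end{equation}
we quote it from \cite[\S5]{gaillard26}. Such bounds control the size of the output when D-finite
functions are multiplied, and algorithms based on interpolation need them in advance.
Kauers \cite[Theorem 8]{kauers} proved the bound $r_1^2r_2^2(d_1+d_2)$. The best result so far is
that of Gaillard \cite[Theorem 5]{gaillard26}, following \cite{gaillard25}. It is
$\rho\,(d_1r_2+d_2r_1)$, where $\rho$ is the order of the product, generically $r_1r_2$.

We prove (\ref{eq:bostan}) as a case of a formula for arbitrary monomials
$f_1^{n_1}\cdots f_s^{n_s}$. Let $K$ be a field of characteristic zero. The symbol $\partial$ stands for
$d/dx$ in the {\em differential case}, and for the shift $x\mapsto x+1$ in the {\em recurrence case}.
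Consider operators
\begin{equation} \label{eq:ops}
L_i=\sum_{j=0}^{r_i}a_{ij}(x)\,\partial^j,\qquad a_{ij}\in K[x],\quad \deg a_{ij}\le d_i,\quad
\ell_i:=a_{i,r_i}\neq0,
\end{equation}
of orders $r_i\ge2$, and integers $n_i\ge 1$, for $i=1,\ldots,s$.
Let $M_i$ be the left module $K(x)\langle\partial\rangle/K(x)\langle\partial\rangle L_i$.
The class $f_i$ of $1$ represents an arbitrary solution of $L_i$. The space
\[
M=\Sym^{n_1}M_1\otimes\cdots\otimes\Sym^{n_s}M_s
\quad\mbox{has dimension}\quad N=\prod_{i=1}^s\binom{n_i+r_i-1}{r_i-1}
\]
over $K(x)$. On products, $\partial$ acts by Leibniz's rule or multiplicatively, according to the
case. Let $L$ be the operator of least order that annihilates $v=f_1^{n_1}\cdots f_s^{n_s}\in M$,
normalized to have coprime polynomial coefficients. For $0\le k\le n_i$ put
\begin{equation} \label{eq:u}
u_{i,k}=\binom{n_i-k+r_i-1}{r_i-1}\,\prod_{j\neq i}\binom{n_j+r_j-1}{r_j-1},
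\end{equation}
and let $u_{i,n_i+1}=0$. In the differential and the recurrence case, respectively, define
\begin{align}
\delta_i&=\sum_{k=1}^{n_i}\,(u_{i,k}-u_{i,k+1})\,\big(N-u_{i,k}+1-(r_i-1)\,k\big),\label{eq:deltaD}\\
\delta_i&=\sum_{k=1}^{n_i}\,u_{i,k}\,\big(N-u_{i,k}-r_i+2\big).\label{eq:deltaS}
\end{align}

There are two main results. The upper bound is proved in Section \ref{sec:upper}, and its
sharpness in Section \ref{sec:sharp}.

\begin{theorem} \label{th:upper}
For all operators $(\ref{eq:ops})$ we have
\begin{equation} \label{eq:main}
\deg L\le \delta_1d_1+\cdots+\delta_sd_s.
\end{equation}
\end{theorem}

\begin{theorem} \label{th:sharp}
Fix the numbers $r_i,n_i,d_i$, and assume one of the following:
\begin{itemize}
\item[\rm(a)] $n_1+\cdots+n_s=2$, the degrees $d_i\ge0$ being arbitrary;
\item[\rm(b)] $d_i\ge N-r_i$ for every $i$.
\end{itemize}
Then for all tuples $(L_1,\ldots,L_s)$ in a non-empty Zariski open set, $L$ has order $N$
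and equality holds in $(\ref{eq:main})$.
\end{theorem}

For $s=2$ and $n_1=n_2=1$ we have $N=r_1r_2$, $u_{1,1}=r_2$, $u_{2,1}=r_1$, and (\ref{eq:main})
becomes (\ref{eq:bostan}) in both cases. So Bostan's expression is a bound for all operators, and by
part (a) it is the exact generic degree for all $d_1,d_2$. The excluded value $r_1=1$ is elementary.
There the bound $d_1r_2+d_2$ comes from replacing $\partial$ in $L_2$ by $\partial+a_{10}/\ell_1$,
or by $-(\ell_1/a_{10})\,\partial$, and clearing denominators. (A recurrence with $r_1=1$ and
$a_{10}=0$ gives $L=\partial$.)

Theorem \ref{th:upper} puts no condition on the singular points, and it allows the order of $L$ to
be smaller than $N$. By part (b) of Theorem \ref{th:sharp}, none of the constants $\delta_i$ can be
lowered, whatever the orders and the exponents. We do not prove generic equality when
$n_1+\cdots+n_s\ge3$ and some $d_i$ is smaller than $N-r_i$.

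Like \cite{kauers,gaillard26}, we obtain $L$ from a linear relation among
$v,\partial v,\partial^2v,\ldots$, and like \cite{gaillard25,gaillard26} we estimate the denominators
of the minors of this system. The gain comes from a local study at one singular point of one
generic factor. For differential operators this uses the standard description of the local exponents
of a symmetric product as sums of local exponents; see, for example, \cite{hoeijweil}.

\section{Special cases of the formulas}
\label{sec:cases}

Kauers \cite[Experiment 12]{kauers} computed symmetric products of random operators with
$r_1=r_2=d_1=d_2=r$. His data compare with the three bounds as follows:
\begin{center}
\begin{tabular}{l|rrrr}
$r$ & 2 & 3 & 4 & 5\\ \hline
bound of \cite{kauers} & 64 & 486 & 2048 & 6250\\
bound of \cite{gaillard26} & 32 & 162 & 512 & 1250\\
Theorem \ref{th:upper} & 16 & 90 & 320 & 850\\
degree computed in \cite{kauers} & 16 & 90 & 320 & 850
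\end{tabular}
\end{center}

Formulas (\ref{eq:deltaD}) and (\ref{eq:deltaS}) agree whenever $n_i=1$. Thus for any number of
factors, in both cases,
\begin{equation}
\deg(L_1\otimes\cdots\otimes L_s)\le\sum_{i=1}^s\frac{N}{r_i}\left(N-\frac{N}{r_i}-r_i+2\right)d_i,
\qquad N=r_1\cdots r_s.
\end{equation}
The symmetric square of a generic operator of order $r$ and degree $d$ has degree exactly
\begin{equation}
\frac{r\,(r^2-3r+4)}2\,d\qquad\mbox{or}\qquad\frac{r^3-2r^2+3r+2}2\,d,
\end{equation}
in the differential and the recurrence case, respectively.

For general monomials, the bound of \cite{kauers} is $N^2\sum n_id_i$. For differential operators,
\cite[Table 1]{gaillard26} gives
\begin{equation} \label{eq:gaillard}
N\,(u_{1,1}\,d_1+\cdots+u_{s,1}\,d_s).
\end{equation}
Take the $n$th symmetric power of one differential operator of degree $d$. If the order is $3$,
then (\ref{eq:main}) gives $n(n+1)(n^2+n+2)\,d/8$, which is asymptotically half of
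(\ref{eq:gaillard}). If the order is $2$, then (\ref{eq:gaillard}) equals $n(n+1)\,d$, while
(\ref{eq:main}) gives $nd$, in agreement with the explicit recursion in \cite{bmw}.
For the $n$th power of a second order recurrence the sharp bound is
\begin{equation}
\sum_{k=1}^n k\,(n+1-k)\,d=\binom{n+2}{3}\,d.
\end{equation}
So the degree grows linearly in $n$ for functions and cubically for sequences. In particular,
(\ref{eq:gaillard}) is not a bound for powers of sequences.

\section{The linear system}
\label{sec:system}

A basis of $M$ is formed by the monomials $\prod_{i,p}(\partial^{p-1}f_i)^{\mu_{ip}}$. Here
$1\le p\le r_i$, and $\mu=(\mu_{ip})$ runs over the $N$ arrays of non-negative integers with
$\sum_p\mu_{ip}=n_i$ for each $i$. We call these arrays {\em indices}.

When one value of $i$ is fixed, we write $r,n,\ell,u_k,\delta$ for
$r_i,n_i,\ell_i,u_{i,k},\delta_i$, and we put $\kappa(\mu)=\mu_{ir}$. Exactly $u_k$ indices have
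$\kappa(\mu)\ge k$. Let
\[
N_k=u_k-u_{k+1},\qquad T=T_i=\sum_\mu\kappa(\mu)=\sum_{k=1}^nu_k.
\]
For $k<n$ we have $N_k\ge\binom{n-k+r-2}{r-2}\ge r-1$. Hence
\begin{equation} \label{eq:gap}
N-u_k=N_0+\cdots+N_{k-1}\ge(r-1)\,k\qquad(1\le k\le n).
\end{equation}
Write $z_+=\max(z,0)$. If $\Sigma$ is a set of $h$ indices, then counting its members with
$\kappa(\mu)\ge k$ for each $k$ gives
\begin{equation} \label{eq:count}
\sum_{k=1}^n(h-N+u_k)_+\;\le\;\sum_{\mu\in\Sigma}\kappa(\mu)\;\le\;\sum_{k=1}^n\min(h,u_k).
\end{equation}
Let $\{\mu,\nu\}$ run over the unordered pairs of distinct indices. The same way of counting turns
(\ref{eq:deltaD}) and (\ref{eq:deltaS}) into
\begin{align}
\delta&=\#\big\{\{\mu,\nu\}:\kappa(\mu)\neq\kappa(\nu)\big\}+u_1-(r-1)\,T,\label{eq:pairsD}\\
\delta&=\sum_{\{\mu,\nu\}}|\kappa(\mu)-\kappa(\nu)|-(r-2)\,T,\label{eq:pairsS}
\end{align}
respectively. It also gives
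\begin{equation} \label{eq:min}
Z_i:=\sum_{k=1}^n\binom{u_k}2=\sum_{\{\mu,\nu\}}\min\big(\kappa(\mu),\kappa(\nu)\big).
\end{equation}

Square matrices $Y_1,\ldots,Y_s$ of sizes $r_1,\ldots,r_s$ induce an $N\times N$ matrix
$\SM(Y_1,\ldots,Y_s)$ on the monomials of multidegree $(n_1,\ldots,n_s)$. The map $\SM$ is polynomial
and multiplicative. It sends diagonal matrices to diagonal matrices, and it follows that
\begin{equation} \label{eq:detS}
\det\SM(Y_1,\ldots,Y_s)=\prod_i(\det Y_i)^{T_i}.
\end{equation}

Let $v_j$ be the column of coordinates of $\partial^jv$, and let $V_\rho$ be the $N\times(\rho+1)$
matrix $(v_0,\ldots,v_\rho)$. The column $v_0$ is constant, and
\begin{equation} \label{eq:rec}
v_{j+1}=v_j'+B\,v_j\qquad\mbox{or}\qquad v_{j+1}(x)=B(x)\,v_j(x+1),
\end{equation}
where the entries of $B$ are polynomials over $\ZZ$ in the quotients $a_{ij}/\ell_i$. In the
recurrence case $B$ is $\SM$ applied to the companion matrices, so
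$\det B=\pm\prod_i(a_{i0}/\ell_i)^{T_i}$.

Let $y_{i1},\ldots,y_{ir_i}$ be solutions of $L_i$. Let $Y_i$ be the matrix whose $p$th row is
$(y_{ip},\partial y_{ip},\ldots,\partial^{r_i-1}y_{ip})$, and put $y^\mu=\prod y_{ip}^{\mu_{ip}}$.
The substitution $f_i\mapsto\sum_py_{ip}z_{ip}$, with constant indeterminates $z_{ip}$, is compatible
with $\partial$. Applying it to $\partial^jv$ and comparing coefficients of $z^\mu$, we get
\begin{equation} \label{eq:wronski}
\big(\varepsilon_\mu\,\partial^jy^\mu\big)_{\mu,\;0\le j\le\rho}=\SM(Y_1,\ldots,Y_s)\,V_\rho.
\end{equation}
The positive integers $\varepsilon_\mu$ are products of multinomial coefficients.

The {\em universal operators} are those with $a_{ij}=\sum_{m=0}^{d_i}a_{ijm}x^m$, where the $a_{ijm}$
are indeterminates. We put $A=\QQ[a_{ijm}]$. For $1\le\rho\le N$ we define a multiplier $Q_\rho$.
In the differential and the recurrence case, respectively, it is
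\begin{equation} \label{eq:Q}
Q_\rho=\prod_i\ell_i^{\,\delta_i},\qquad\qquad
Q_\rho=\prod_i\prod_{m=0}^{\rho-r_i}\frac{\ell_i(x+m)^{P_{i,m}}}{a_{i0}(x+m)^{Z_{i,m}}},
\end{equation}
where
\[
P_{i,m}=\sum_{k=1}^{n_i}\min(u_{i,k},\,\rho-r_i+1-m),\qquad
Z_{i,m}=\sum_{k=1}^{n_i}(u_{i,k}-N+\rho-1-m)_+.
\]
Fix $i$, and put $H=N-r+1$ and $h=m+1+N-\rho$. Then
\begin{equation} \label{eq:PZ}
\sum_{m=0}^{\rho-r}(P_{i,m}-Z_{i,m})
=\sum_{k=1}^n\;\sum_{h=N-\rho+1}^{H}\Big(\min(u_k,H+1-h)-(u_k-h)_+\Big).
\end{equation}
By (\ref{eq:gap}) we have $u_k\le H$, so all terms on the right are non-negative. The sum is therefore
largest for $\rho=N$. The inner sum then equals $u_kH-2\binom{u_k}2=u_k(N-u_k-r+2)$, and
$\sum_mZ_{i,m}=Z_i$.

Consequently, in both cases $Q_\rho$ is homogeneous of degree at most $\delta_i$ in the coefficients
of $L_i$, and of degree exactly $\delta_i$ if $\rho=N$. For the universal operators,
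$Q_\rho=O(x^D)$ at infinity, where
\[
D=\delta_1d_1+\cdots+\delta_sd_s.
\]

\section{Proof of Theorem \ref{th:upper}}
\label{sec:upper}

\begin{lemma} \label{lm:minors}
Let $1\le\rho\le N$, and let $\Delta$ be a $\rho\times\rho$ minor of $V_\rho$ for the universal
operators. Then $Q_\rho\Delta\in A[x]$, and its degree in $x$ is at most $D$.
\end{lemma}

\proof
The quotients $a_{ij}/\ell_i$ are regular at infinity. By (\ref{eq:rec}), so are the entries of
$V_\rho$. Hence $Q_\rho\Delta=O(x^D)$, and we only have to show that it is a polynomial.

{\em The differential case.}
Setting top coefficients equal to zero preserves the claim, so we may assume that all $d_i\ge1$.
The denominator of $\Delta$ is a product of powers of the $\ell_i$, which are irreducible in $A[x]$.
Regard the $a_{ijm}$ as algebraically independent complex numbers. Fix $i$ and a root $x_0$ of
$\ell=\ell_i$. This root is simple, and it is an ordinary point of the other operators. By Gauss's
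lemma it suffices to show that $\Delta$ has a pole of order at most $\delta$ at $x_0$.

Put $t=x-x_0$ and $\OO=\CC[[t]]$. The number $\beta=-a_{i,r-1}(x_0)/\ell'(x_0)$ is transcendental, and
\[
L_i(t^e)=\ell'(x_0)\,e(e-1)\cdots(e-r+2)\,(e-r+1-\beta)\,t^{e-r+1}+\mbox{higher terms}.
\]
In particular $L_i$ maps $t^{r-1}\OO$ onto $\OO$. Hence there are solutions
\[
y_{ip}\in t^{p-1}+t^{r-1}\OO\quad(1\le p<r),\qquad y_{ir}\in t^{\beta+r-1}(1+t\OO).
\]
Then $Y_i=\diag(1,\ldots,1,t^\beta)\,\widetilde Y$, where $\widetilde Y$ has entries in $\OO$ and is
triangular modulo $t$ with non-zero diagonal. So $\widetilde Y$ is invertible over $\OO$. For the other
operators we take bases of power series solutions; their matrices $Y$ are invertible over $\OO$ as well.
By (\ref{eq:wronski}) and the Cauchy--Binet formula, $\Delta$ is an $\OO$-linear combination of the
$\rho\times\rho$ minors of
\[
\big(t^{-\kappa(\mu)\beta}\,\partial^jy^\mu\big)_{\mu,\;0\le j\le\rho}.
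\]

Consider one such minor. Suppose that $\rho_k$ of its rows have $\kappa(\mu)=k$, so that
$\rho_k\le N_k$ and $\sum\rho_k=\rho$. The corresponding $\rho_k$ functions $y^\mu$ lie in
$t^{k\beta+(r-1)k}\OO$. By row operations with constant coefficients, we replace them by functions lying in
\[
t^{k\beta+(r-1)k+e}\OO,\qquad e=0,1,\ldots,\rho_k-1.
\]
The entry of such a row in column $j$ has order at least $(r-1)k+e-j$. For $k=0$ we use instead that
all entries lie in $\OO$. In each term of the determinant, the $\rho-\rho_0$ rows with $k\ge1$ occupy
distinct columns $j\le\rho$. So the order of the pole is at most
\begin{align}
&\sum_{j=\rho_0+1}^{\rho}j-\sum_{k=1}^n\left((r-1)\,k\,\rho_k+\binom{\rho_k}2\right)\nonumber\\
&\qquad=\sum_{k=1}^n\rho_k\,\big(\rho_0+\cdots+\rho_{k-1}+1-(r-1)\,k\big)\label{eq:pole}\\
&\qquad\le\sum_{k=1}^n\rho_k\,\big(N-u_k+1-(r-1)\,k\big).\nonumber
\end{align}
The last brackets are positive by (\ref{eq:gap}). We may therefore increase each $\rho_k$ to $N_k$,
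which gives $\delta$.

{\em The recurrence case.}
Here we treat the values $a_{ij}(x+m)$, $0\le m\le\rho-r_i$, as independent indeterminates, and show
that $Q_\rho\Delta$ is a polynomial in them. The denominator of $\Delta$ is a monomial in the
$\ell_i(x+m)$. Fix $i$ and $m$, and write $b_j=a_{ij}(x+m)$. We have to show that the order of
$\Delta$ is at least $-P_{i,m}$ along $b_r=0$, and at least $Z_{i,m}$ along $b_0=0$.

Let $\OO$ be the localization of the polynomial ring at the prime $b_r$, or at the prime $b_0$. Let
$w_j$ be the coordinate vector of $\partial^jf_i\in M_i$. For either choice of $\OO$, the vectors
$w_0,\ldots,w_{m+r-1}$ lie in $\OO^r$. The last $r$ of them form a basis of $\OO^r$, because their
determinant $\pm\prod_{m'<m}a_{i0}(x+m')/\ell(x+m')$ is a unit. Further,
\begin{equation} \label{eq:step}
b_r\,w_{m+r}=-b_0\,w_m-\cdots-b_{r-1}\,w_{m+r-1},
\end{equation}
and each later $w_j$ is an $\OO$-linear combination of the $r$ preceding ones. The vectors belonging
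to the other operators have entries in $\OO$. By the Cauchy--Binet formula, we may estimate the minors
after any change of basis of $\OO^r$.

At the prime $b_r$, take the basis $w_m,\ldots,w_{m+r-2},\,b_rw_{m+r}$. For $j\ge m+r$, only the last
coordinate of $w_j$ can have a pole, and that pole is at most simple. Thus the entry $(\mu,j)$ of the
transformed matrix $V_\rho$ has order at least $-\kappa(\mu)$ for $j\ge m+r$, and at least $0$ otherwise.
There are $\rho-r+1-m$ columns with $j\ge m+r$. By the upper bound in (\ref{eq:count}), every term of a
minor has order at least $-P_{i,m}$.

At the prime $b_0$, take the basis $w_{m+1},\ldots,w_{m+r-1},\,w_m$. All $w_j$ lie in $\OO^r$. By
(\ref{eq:step}), the last coordinate of $w_j$ is divisible by $b_0$ for every $j>m$. Thus the entry
$(\mu,j)$ has order at least $\kappa(\mu)$ for $j>m$. A minor of size $\rho$ contains at least
$\rho-1-m$ such columns. By the lower bound in (\ref{eq:count}), each of its terms has order at least
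$Z_{i,m}$.
\qed

Now let $L_1,\ldots,L_s$ be arbitrary operators (\ref{eq:ops}), and let $\rho$ be the order of $L$.
Then $v_0,\ldots,v_{\rho-1}$ are linearly independent over $K(x)$, and $v_\rho$ lies in their span.
Choose $\rho$ rows on which $v_0,\ldots,v_{\rho-1}$ remain independent. Let $\Delta_j$ be the minor of
$V_\rho$ on these rows with the column $v_j$ omitted. By Cramer's rule, $L$ is proportional to
$\sum_j(-1)^j\Delta_j\,\partial^j$.

The denominators of $Q_\rho^{-1}$ and of the universal minors involve only the $\ell_i$ and their shifts.
So Lemma \ref{lm:minors} can be specialized to the given operators. It expresses each $\Delta_j$ as
the specialized $Q_\rho^{-1}$ times a polynomial of degree at most $D$. The common factor is not zero,
because $\Delta_\rho\neq0$. Removing it gives $\deg L\le D$, and Theorem \ref{th:upper} is proved.

For two factors, the argument also improves the bound of \cite{gaillard26} for each value of $\rho$.
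If $n=1$, both (\ref{eq:PZ}) and (\ref{eq:pole}) are at most $u_1(\rho-r+1)_+$. Hence a symmetric
product $L_1\otimes L_2$ of order $\rho$ has degree at most
$(\rho-r_1+1)_+\,r_2d_1+(\rho-r_2+1)_+\,r_1d_2$.

\section{Proof of Theorem \ref{th:sharp}}
\label{sec:sharp}

We work with the universal operators, and write $V=V_N$ and $Q=Q_N$. Let $\Delta_j$ be the determinant
of $V$ with the column $v_j$ omitted, and put $c_j=(-1)^{N-j}Q\Delta_j\in A[x]$. Then $\sum c_jv_j=0$,
and each $c_j$ is homogeneous of degree $\delta_i$ in the coefficients of $L_i$. Let $\bar c_j$ be the
coefficient of $x^D$ in $c_j$.

We will show that $\bar c_N\neq0$, and that $c_0,\ldots,c_N$ have no common factor of positive degree
in $x$. This implies the theorem. Indeed, some $A[x]$-linear combination of the $c_j$ is then a non-zero
element $g\in A$. Take any specialization at which $g$, $\bar c_N$ and the top coefficients of all
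$\ell_i$ and $a_{i0}$ are non-zero. There $\Delta_N\neq0$, the $c_j$ are coprime, and $\deg c_N=D$.

\medskip\noindent{\bf The terms of top degree.}
Let $\bar L_i=\sum_ja_{ijd_i}\partial^j$. Write its characteristic polynomial as
$\lambda_i\prod_p(X-\alpha_{ip})$, and let $\tau_i=a_{i0d_i}$ be its constant term. This embeds the ring
$\bar A=\QQ[a_{ijd_i}]$ in the polynomial ring $\QQ[\lambda_i,\alpha_{ip}]$.

By (\ref{eq:rec}), the value of $V$ at infinity is the matrix $V$ of the operators $\bar L_i$. Likewise,
the limit $\bar Q$ of $Q/x^D$ is their multiplier. So the $\bar c_j$ are the polynomials $c_j$ of the
operators $\bar L_i$. In the differential and the recurrence case, respectively, we have
\[
\bar Q=\prod_i\lambda_i^{\delta_i},\qquad\qquad
\bar Q=\pm\prod_i\lambda_i^{\delta_i}\,(\alpha_{i1}\cdots\alpha_{ir_i})^{-Z_i},
\]
and we put $\alpha_\mu=\sum\mu_{ip}\alpha_{ip}$ or $\alpha_\mu=\prod\alpha_{ip}^{\mu_{ip}}$.
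Apply (\ref{eq:wronski}) at $x=0$ to the solutions $e^{\alpha_{ip}x}$ or $\alpha_{ip}^{\,x}$.
Vandermonde's formula and (\ref{eq:detS}) give
\begin{equation} \label{eq:top}
\sum_{j=0}^N\bar c_jX^j=\varepsilon\,\bar Q\;
\frac{\prod_{\{\mu,\nu\}}(\alpha_\mu-\alpha_\nu)}{\prod_i\prod_{p<q}(\alpha_{ip}-\alpha_{iq})^{T_i}}\;
\prod_\mu(X-\alpha_\mu)
\end{equation}
with a rational number $\varepsilon\neq0$. In particular, $\bar c_N\neq0$.

Fix $i$, and consider (\ref{eq:top}) as a function of $\alpha_{ir}$. In the differential case its
degree is the right-hand side of (\ref{eq:pairsD}). In the recurrence case its degree is
\[
-Z_i+\sum_{\{\mu,\nu\}}\max\big(\kappa(\mu),\kappa(\nu)\big)-(r-1)\,T+T,
\]
which by (\ref{eq:min}) is the right-hand side of (\ref{eq:pairsS}). So the degree is $\delta_i$ in
both cases. On the other hand, $\lambda_i$ times a form of degree $\delta_i-1$ in the coefficients of
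$\bar L_i$ has degree less than $\delta_i$ in $\alpha_{ir}$. Hence $\lambda_i$ does not divide all the
$\bar c_j$ in $\bar A$. In the recurrence case, (\ref{eq:min}) also shows that (\ref{eq:top}) has order
$0$ along $\alpha_{ir}=0$. Hence $\tau_i$ does not divide all the $\bar c_j$ either.

\medskip\noindent{\bf A hypothetical common factor.}
Suppose that an irreducible $G\in A[x]$ of positive degree in $x$ divides all the $c_j$. Its leading
coefficient $\bar G$ divides all the $\bar c_j$. So $\bar G$ lies in $\bar A$, and it is not divisible
there by any $\lambda_i$, nor by any $\tau_i$ in the recurrence case. In particular, $G$ is coprime to
the {\em trivial factors}. By these we mean the $\ell_i(x)$ in the differential case, and all integer
shifts of the $\ell_i(x)$ and $a_{i0}(x)$ in the recurrence case.

Moreover, $\bar G$ is not a constant. As a factor of $c_N$, the polynomial $G$ is homogeneous in the
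$a_{ijm}$, so a constant $\bar G$ would force $G\in\QQ[x]$. But setting $a_{ijm}=0$ for all $m>0$ gives
operators with constant coefficients, whose $c_N$ is non-zero by (\ref{eq:top}) and free of $x$.

\medskip\noindent{\bf Part (a).}
We first show that $\bar G^2$ divides $\bar c_N$. In the differential case, (\ref{eq:rec}) gives
$\Delta_N'=\Delta_{N-1}-(\operatorname{tr}B)\,\Delta_N$. Therefore
\[
c_N'=-c_{N-1}+(Q'/Q-\operatorname{tr}B)\,c_N.
\]
The denominators here consist of trivial factors. So $G$ divides $c_N'$, and $G^2$ divides $c_N$.
In the recurrence case $\Delta_0(x)=\det B(x)\,\Delta_N(x+1)$, so $c_0(x)$ and $c_N(x+1)$ agree up to
sign and powers of trivial factors. Thus $c_N(x)$ is divisible by both $G(x)$ and $G(x-1)$. These
irreducible polynomials are not proportional, and they have the same leading coefficient. In both
cases $\bar G^2$ divides $\bar c_N$.

Now let $\sum n_i=2$. An index $\mu$ is then a pair $\{\xi,\eta\}$ of the roots $\alpha_{ip}$. It consists
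of one root of each operator if $s=2$, and of two possibly equal roots if $s=1$. For two pairs
$\{\zeta,\xi\}$, $\{\zeta,\xi'\}$ with a common root, $\alpha_\mu-\alpha_\nu$ is $\xi-\xi'$ or
$\zeta(\xi-\xi')$. If $s=1$, the pairs $\{\xi,\xi\}$, $\{\xi',\xi'\}$ supply one more factor $\xi-\xi'$.
In (\ref{eq:top}), these factors cancel exactly the denominator and the negative powers of roots in
$\bar Q$. This is because $T_1=r_2$, $Z_1=\binom{r_2}2$ and symmetrically if $s=2$, while
$T_1=r_1+1$, $Z_1=\binom{r_1}2$ if $s=1$. Hence
\begin{equation} \label{eq:R}
\bar c_N=\mbox{const}\cdot R\,\prod_i\lambda_i^{\delta_i},
\end{equation}
where $R$ is the product of the polynomials
\[
\xi+\eta-\xi'-\eta'\qquad\mbox{or}\qquad\xi\eta-\xi'\eta'.
\]
There is one of them for each choice of two disjoint pairs $\{\xi,\eta\}$, $\{\xi',\eta'\}$ that do not
both consist of a repeated root. For recurrences with $s=1$, the product $R$ also contains the factors
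$\xi+\xi'$, once each. All these factors are irreducible, and no two are proportional.

Since $\bar G^2$ divides (\ref{eq:R}) in $\QQ[\lambda_i,\alpha_{ip}]$, the polynomial $\bar G$ is a
monomial in the $\lambda_i$. But $\bar G$ is neither constant nor divisible by a $\lambda_i$ in $\bar A$.
This contradiction proves part (a).

\medskip\noindent{\bf Part (b).}
The matrix $V(x_0)$ depends only on the following {\em local data} of the functions $a_{ij}/\ell_i$,
$j<r_i$. In the differential case these are the Taylor expansions modulo $t^{N-r_i+1}$, where $t=x-x_0$.
In the recurrence case they are the values at $x_0+m$ for $0\le m\le N-r_i$; we require the values of
$a_{i0}/\ell_i$ to be non-zero. Let $\mathcal C$ be the complex variety of all local data, and let
$\mathcal B\subset\mathcal C$ be the closed subset where $\operatorname{rank}V(x_0)<N$.

Let $\Omega$ be the set of complex points $(a_{ijm},x_0)$ at which no $\ell_i(x_0)$ vanishes, or in the
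recurrence case no $\ell_i(x_0+m)\,a_{i0}(x_0+m)$ with $0\le m\le N-r_i$. Since $d_i\ge N-r_i$,
polynomial interpolation shows that the natural map $\Omega\to\mathcal C$ is a submersion. As $G$ is
coprime to the trivial factors, the equation $G=0$ defines a non-empty hypersurface in $\Omega$.
On it all $\Delta_j$ vanish, so it is mapped into $\mathcal B$. We therefore get a contradiction once
we show that $\mathcal B$ has codimension at least $2$.

Solving the equations with initial matrices $Y_i(x_0)$ identifies
$\mathcal C\times\prod_i\mathrm{GL}_{r_i}(\CC)$ with a Zariski open subset $J$ of an affine space.
The inverse map is given by Cramer's rule.

In the recurrence case, $J$ consists of the arrays of values $y_{ip}(x_0+j)$, $0\le j\le N$, such that
for each $i$ any $r_i$ consecutive vectors $(y_{ip}(x_0+j))_p$ are independent. By (\ref{eq:wronski}),
the rank of $V(x_0)$ is that of $\big(y^\mu(x_0+j)\big)_{\mu,j}$. The maximal minors of this matrix are
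non-zero polynomials, since distinct monomials are linearly independent functions. The minor that omits
column $j$ does not involve the variables $y_{ip}(x_0+j)$. A common factor of all the minors thus involves
no variable, and their common zero set has codimension at least $2$.

In the differential case, $J$ consists of the tuples $y=(y_{ip})$ of elements of $\CC[t]/(t^{N+1})$ whose
$s$ Wronskians do not vanish at $t=0$. For a multidegree $e=(e_1,\ldots,e_s)$ with $0\le e_i\le n_i$, let
$\mathcal F_e$ be the space of forms of multidegree $e$ in the variables $z_{ip}$, and let
$N(e)=\dim\mathcal F_e$. Define the closed set
\[
\mathcal B_e=\big\{y\in J:\ F(y)\equiv0\bmod t^{N(e)+1}\ \mbox{ for some non-zero }F\in\mathcal F_e\big\}.
\]
By (\ref{eq:wronski}), the preimage of $\mathcal B$ in $J$ is $\mathcal B_{(n_1,\ldots,n_s)}$.
So the next lemma finishes the proof of Theorem \ref{th:sharp}.

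\begin{lemma} \label{lm:contact}
Each $\mathcal B_e$ is empty or has codimension at least $2$ in $J$.
\end{lemma}

\proof
We use induction on $e_1+\cdots+e_s$. The set $\mathcal B_0$ is empty. Suppose that $e\neq0$ and that
$\mathcal B_e$ contains an irreducible hypersurface $\mathcal X$ of $J$. Put
$\mathcal R=\CC[t]/(t^{N(e)+1})$. The variety
\[
\big\{(y,F)\in\mathcal X\times(\mathcal F_e\setminus\{0\}):\ F(y)=0\mbox{ in }\mathcal R\big\}
\]
projects onto $\mathcal X$. By generic smoothness and the induction hypothesis, it has a point $(y,F)$
with three properties: $y$ is a smooth point of $\mathcal X$; the projection is surjective on tangent
spaces at $(y,F)$; and $y$ lies in no $\mathcal B_{e'}$ of smaller total degree.

Let $U\subset\mathcal R$ be the image of $\mathcal F_e$ under evaluation at $y$. The form $F$ is in the
kernel, and $\dim\mathcal R=N(e)+1$. So $U$ has codimension at least $2$ in $\mathcal R$.

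Differentiating the equation $F(y)=0$, we see that the linear map
\[
\dot y\;\longmapsto\;\sum_{i,p}\frac{\partial F}{\partial z_{ip}}(y)\;\dot y_{ip}\;\in\;\mathcal R
\]
sends the tangent hyperplane of $\mathcal X$ into $U$. The image of the whole tangent space of $J$ is the
ideal $t^b\mathcal R$, where $b$ is the least order in $t$ of the elements
$(\partial F/\partial z_{ip})(y)$. Hence
\begin{equation} \label{eq:codim}
U\cap t^b\mathcal R\quad\mbox{has codimension at most $1$ in }t^b\mathcal R.
\end{equation}

Choose $i,p$ such that $\partial F/\partial z_{ip}$ is a non-zero form, and let $e'$ be its multidegree.
Since $y\notin\mathcal B_{e'}$, evaluation at $y$ is injective on $\mathcal F_{e'}$ modulo $t^{N(e')+1}$.
Therefore $b\le N(e')$. Moreover, the orders in $t$ of the values of the non-zero forms in
$\mathcal F_{e'}$ are all the numbers $0,1,\ldots,N(e')$ except one. The exception is not $0$, because each
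group of the $y_{ip}$ contains an element that does not vanish at $t=0$.

The $i$th Wronskian is non-zero at $t=0$, and $r_i\ge2$. So there are linear combinations of
$y_{i1},\ldots,y_{ir_i}$ of orders $0$ and $1$. Multiplying by them, we find elements of $U$ of every order
$0,1,\ldots,N(e')$. Hence $U+t^b\mathcal R=\mathcal R$. Together with (\ref{eq:codim}), this shows that
$U$ has codimension at most $1$ in $\mathcal R$, a contradiction.
\qed

\small

\begin{thebibliography}{BMW97}

\bibitem[Bos03]{bostan}
A.~Bostan.
{\em Algorithmique efficace pour des op\'erations de base en calcul formel}.
PhD thesis, \'Ecole polytechnique, 2003.

\bibitem[BMW97]{bmw}
M.~Bronstein, T.~Mulders, and J.-A.~Weil.
On symmetric powers of differential operators.
In {\em Proceedings of ISSAC 1997}, pages 156--163. ACM, 1997.

\bibitem[Gai25]{gaillard25}
L.~Gaillard.
A unified approach for degree bound estimates of linear differential operators.
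arXiv:2503.03337, 2025.

\bibitem[Gai26]{gaillard26}
L.~Gaillard.
Degree bounds for linear differential equations and recurrences.
arXiv:2601.08522, 2026.

\bibitem[HW97]{hoeijweil}
M.~van Hoeij and J.-A.~Weil.
An algorithm for computing invariants of differential Galois groups.
{\em J. Pure Appl. Algebra}, 117--118:353--379, 1997.

\bibitem[Kau14]{kauers}
M.~Kauers.
Bounds for D-finite closure properties.
In {\em Proceedings of ISSAC 2014}. ACM, 2014. arXiv:1408.5514.

\bibitem[Sta80]{stanley}
R.~P.~Stanley.
Differentiably finite power series.
{\em European J. Combin.}, 1:175--188, 1980.

\bibitem[Wat44]{watson}
G.~N.~Watson.
{\em A Treatise on the Theory of Bessel Functions}.
Cambridge University Press, second edition, 1944.

\end{thebibliography}

\end{document}
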